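\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\begin{document}

\title[The degrees of Cantor's onions]{The degrees of Cantor's onions: which Cantor sets of spheres occur in uniformly quasiregular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$. If the Julia set of a uniformly quasiregular map of $\Sph^n$ is homeomorphic to the product of a Cantor set and $\Sph^{n-1}$, then its components are nested, and the ring between the two extreme components is covered by $k\ge2$ subrings, with degrees $d_1,\dots,d_k$. We prove that a list of degrees occurs if and only if $\sum d_i^{-1/(n-1)}<1$. The Hausdorff dimension of the Julia set is then at least $n-1+s$, where $\sum d_i^{-s/(n-1)}=1$, and every value in $(n-1+s,n)$ occurs. The possible degrees of the map itself are exactly the integers $d\ge2^n+1$, and each is attained with concentric round spheres.
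\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a uniformly quasiregular (uqr) map of $\Sph^n=\R^n\cup\{\infty\}$, that is, a quasiregular self-map of degree at least two whose iterates have bounded maximal dilatations $K(f^p)$. We write $\F(f)$ and $\J(f)$ for its Fatou and Julia sets. By a \emph{Cantor set of spheres} we mean any subset of $\Sph^n$ homeomorphic to the product of a Cantor set and $\Sph^{n-1}$, however it is embedded. Julia sets of this kind have been studied in the following settings.
\begin{itemize}
\item The first rational examples are due to McMullen \cite{McM}, and further ones to Ha\"issinsky and Pilgrim \cite{HP}. Qiu, Yang and Yin \cite{QYY} classified all rational examples by lists of degrees with $\sum1/d_i<1$. Qiu and Yang \cite{QY} studied the range of their Hausdorff dimensions.
\item In higher dimensions, Fletcher \cite{Fl} found an example for a quasiregular semigroup.
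\item Fletcher and Martin \cite[Theorem~1.1]{FM} found examples for a single map. For integers $a,b\ge2$ with $1/a+1/b<1$, they obtain a uqr map of $\Sph^3$ of degree $a^2+b^2$ whose Julia set is a Cantor set of concentric round spheres. They also outline a version in $\Sph^n$, of degree $a^{n-1}+b^{n-1}$.
\end{itemize}
Other uqr maps with infinitely many Fatou components are given by Martin and Peltonen \cite{MP}. Nicks and Rose \cite{NR} realise every Hausdorff dimension in $(0,n)$ by totally disconnected Julia sets.

We determine, for every $n\ge3$, exactly which degrees are possible. Suppose that $\J(f)$ is a Cantor set of spheres. We show in Proposition~\ref{prop:structure} that the spheres are nested, and that there are a first and a last one. These bound Fatou components $U_0$ and $U_\infty$, each of which is mapped onto $U_0$ or $U_\infty$. Let $R$ be the region between the first and last spheres. Its preimage consists of $k\ge2$ nested rings $R_1,\dots,R_k$, which we list from $U_0$ to $U_\infty$. Let $d_i$ be the degree of $f\colon R_i\to R$, so that $\deg f=\sum d_i$. Put $\varepsilon=1$ if $f(U_0)=U_0$, and $\varepsilon=-1$ otherwise. We call $(\varepsilon;d_1,\dots,d_k)$ the \emph{pattern} of $f$, for the chosen labelling of the two ends.

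\begin{theorem}\label{thm:main}
Let $n\ge3$, $k\ge2$ and $\varepsilon=\pm1$, and let $d_1,\dots,d_k$ be positive integers. There is a uqr map of $\Sph^n$ whose Julia set is a Cantor set of spheres, with pattern $(\varepsilon;d_1,\dots,d_k)$, if and only if
\begin{equation}\label{eq:main}
\sum_{i=1}^k d_i^{-1/(n-1)}<1 .
\end{equation}
In that case, define $s\in(0,1)$ by $\sum_i d_i^{-s/(n-1)}=1$. Then:
\begin{itemize}
\item every such map $f$ satisfies $\dim_H\J(f)\ge n-1+s$;
\item every number in $(n-1+s,\,n)$ equals $\dim_H\J(f)$ for some such map $f$.
\end{itemize}
\end{theorem}

No expansion or tameness is assumed, either for the necessity of \eqref{eq:main} or for the lower bound on the dimension. If only the total degree is prescribed, the spheres can always be made round.

\begin{theorem}\label{thm:degree}
For integers $n\ge3$, $k\ge2$ and $d$, the following are equivalent.
\begin{enumerate}
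\item Some uqr map $f$ of $\Sph^n$ of degree $d$ has a Cantor set of spheres as its Julia set, and a pattern with $k$ rings.
\item There is such a map with $\J(f)=\{x:\log|x|\in\Cs\}$ for a Cantor set $\Cs\subset\R$.
\item $d>k^n$.
\end{enumerate}
In particular, the degrees that occur in $\Sph^n$ are exactly the integers $d\ge2^n+1$.
\end{theorem}

The examples of \cite{FM} have $k=2$, with both $d_i$ perfect $(n-1)$-th powers. Their least degree is $13$ in $\Sph^3$ and $2^{n-1}+3^{n-1}$ in $\Sph^n$, whereas the optimal values are $9$ and $2^n+1$. Proposition~\ref{prop:round} gives round examples, of dimension exactly $n-1+s$, for a class of patterns containing theirs. For a general pattern our Julia set is the image of a round one under a homeomorphism of $\Sph^n$. We do not determine all patterns that admit round spheres, nor whether the endpoints $n-1+s$ and $n$ are attained in general.

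The existence proof starts from the scheme of \cite{FM}, in which power-type maps on concentric shells are joined by folds. There the power-type maps come from similarities, and for general degrees suitable similarities do not exist (Remark~\ref{rem:lattice}). We therefore proceed in three steps.
\begin{enumerate}
\item We choose integer matrices with the prescribed determinants, depending on a long initial part of the itinerary. Their products of length $N$ have distortion bounded independently of $N$ (Section~\ref{sec:1d}).
\item We assemble these into a quasiregular model map, whose iterates may have unbounded dilatation (Section~\ref{sec:shell}).
\item We remove the distortion once every $N$ steps by corrugating the spheres (Sections~\ref{sec:corr} and~\ref{sec:uqr}). Each correction thickens the shells by a bounded factor. By \eqref{eq:main}, the total thickness of the shells shrinks over $N$ steps by a factor exponential in $N$, so there is room for this.
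\end{enumerate}
The corrugations are those of Nash and Kuiper \cite{Na,Ku}; compare also the snowflake embeddings of David and Toro \cite{DT}. Section~\ref{sec:nec} proves that \eqref{eq:main} is necessary. Section~\ref{sec:dim} treats the dimension and completes the proofs of both theorems.

\section{The Zorich map and monomial matrices}\label{sec:zorich}

From now on $m=n-1$, and $\R^n=\R^m\times\R$ has coordinates $(y,t)$. The \emph{distortion} of an invertible matrix $A$ is $\|A\|\,\|A^{-1}\|$, and the distortion of a map at a point is that of its derivative. It is submultiplicative and unchanged by inversion. A family of quasiregular maps has bounded maximal dilatation exactly when its distortion is essentially bounded. For non-constant quasiregular maps the chain rule holds almost everywhere, and a locally uniform limit of $K$-quasiregular maps is $K$-quasiregular or constant. See \cite{Ri} for these facts. M\"obius maps are taken to preserve orientation.

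Let $\Gamma^*$ be the group generated by the reflections in the hyperplanes $\{y_j=c\}$, $c\in\Z$. It consists of the maps $(y,t)\mapsto(\rho y+2z,t)$, with $\rho=\diag(\pm1,\dots,\pm1)$ and $z\in\Z^m$. Let $\Gamma$ be its orientation-preserving subgroup. The formula
\[
\psi(y)=\Big(\frac{v}{|v|}\sin\frac{\pi\|v\|_\infty}2,\ \cos\frac{\pi\|v\|_\infty}2\Big),\qquad v=2y-(1,\dots,1),
\]
defines a bi-Lipschitz map of $[0,1]^m$ onto the upper hemisphere of $\Sph^m$. Extend it to $\R^m$ by reflecting in the faces of the cubes and in the equator. This gives a Zorich map $h(y,t)=e^t\psi(y)$, with the following properties.
\begin{enumerate}
\item[(Z1)] $h$ is quasiregular and induces a locally bi-Lipschitz homeomorphism of $\R^n/\Gamma$ onto $\R^n\setminus\{0\}$.
\item[(Z2)] $h$ is a smooth local diffeomorphism off a locally finite union $\mathcal H$ of hyperplanes.
\item[(Z3)] If $\Pi$ is a signed permutation matrix of determinant $1$, then $\psi\circ\Pi=O_\Pi\circ\psi$ for some $O_\Pi\in SO(n)$.
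\end{enumerate}
For (Z3), note that a permutation matrix $\Pi$ corresponds to $\Pi\oplus1$, and a change of one sign corresponds to the reflection in the equator.

A matrix is \emph{monomial} if each row and each column has exactly one non-zero entry. The next lemma is the construction behind Mayer's power maps \cite{May}.

\begin{lemma}\label{lem:semi}
Let $E$ be a monomial integer $m\times m$ matrix, let $\phi\colon\R\to\R$ be affine with $\phi'\det E>0$, and put $F(y,t)=(Ey,\phi(t))$. There is a quasiregular map $P\colon\Sph^n\to\Sph^n$ of degree $|\det E|$ with $P\circ h=h\circ F$. Near every point outside a closed null set, $P$ has an inverse branch that is a smooth diffeomorphism.
\end{lemma}

\begin{proof}
We have $F\Gamma F^{-1}\subset\Gamma$, with index $|\det E|$. By (Z1), $F$ descends to a locally Lipschitz, sense-preserving map of $\R^n\setminus\{0\}$ of bounded distortion and of that degree. It extends continuously to the removable points $0$ and $\infty$. For the null set take $h(\mathcal H\cup F(\mathcal H))\cup\{0,\infty\}$.
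\end{proof}

Similarly, suppose that a homeomorphism $H$ of $\R^n$ commutes with $\Gamma$ and is the identity for $|t|\ge1$. Then it descends to a homeomorphism $\widehat H$ of $\Sph^n$ with $\widehat H\circ h=h\circ H$. If $H$ is a diffeomorphism, then $\widehat H$ is quasiconformal.

\section{The height model and the choice of matrices}\label{sec:1d}

For a word $w=w_0\dots w_{p-1}$ in the letters $1,\dots,k$, of length $|w|=p$, write
\[
\lambda_i=d_i^{1/m},\qquad\lambda_w=\lambda_{w_0}\cdots\lambda_{w_{p-1}},\qquad\theta=\sum_{i=1}^k\lambda_i^{-1}.
\]
Thus $\sum_{|w|=p}\lambda_w^{-1}=\theta^p$. Let $\Sigma_k$ be the space of infinite words, $\sigma$ the shift, and $\omega|p$ the first $p$ letters of $\omega\in\Sigma_k$.

Until the end of Section~\ref{sec:uqr} we assume \eqref{eq:main}, which says that $\theta<1$. Put $I=[-1,1]$ and $\varepsilon_i=(-1)^{i-1}\varepsilon$. Choose disjoint closed intervals $I_1<\dots<I_k$ in $(-1,1)$, of lengths $2/\lambda_i$. Let $\phi_i$ be the affine map of slope $\varepsilon_i\lambda_i$ taking $I_i$ onto $I$, and set
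\[
\phi_w=\phi_{w_{p-1}}\circ\dots\circ\phi_{w_0},\qquad I_w=\phi_w^{-1}(I),\qquad\Cs=\bigcap_{p}\bigcup_{|w|=p}I_w .
\]
Then $\Cs$ is a self-similar Cantor set whose Hausdorff and box dimensions equal $s$ \cite[Ch.~9]{Fa}. We shall use the slabs $X=\R^m\times I$ and $X_w=\R^m\times I_w$.

The following lemma spreads the degrees almost evenly over the $m$ horizontal directions. Put $\Delta=\max_id_i$.

\begin{lemma}\label{lem:matrices}
Let $E_i=\diag(\varepsilon_id_i,1,\dots,1)$ and $N\ge2$. There are $r\ge1$ and signed permutation matrices $\Pi(\omega)$ of determinant $1$, depending only on $\omega|r$, with the following property. Put
\[
A(\omega)=E_{\omega_0}\Pi(\omega),\qquad A_p(\omega)=A(\sigma^{p-1}\omega)\cdots A(\sigma\omega)A(\omega).
\]
Then, for every $\omega\in\Sigma_k$, the non-zero entries of $\lambda_{\omega|N}^{-1}A_N(\omega)$ have modulus in $[\Delta^{-4},\Delta^4]$.
\end{lemma}

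\begin{proof}
Let $\alpha=\log\Delta$, and consider the convex set
\[
\mathcal S=\Big\{x\in\R^m:\ x_1\le\dots\le x_m\le x_1+\alpha,\ \ \textstyle\sum_jx_j=0\Big\}.
\]
It contains $0$, and $\|x\|_\infty\le\alpha$ on it. Let $\mathcal T_i(x)$ be the increasing rearrangement of
\[
x+(\log d_i)e_1-(\log\lambda_i)(1,\dots,1).
\]
For $x\in\mathcal S$, all coordinates of $x+(\log d_i)e_1$ lie in $[x_1,x_1+\alpha]$. Hence $\mathcal T_i(\mathcal S)\subset\mathcal S$. Rearrangement is $1$-Lipschitz for $\|\cdot\|_\infty$, so $\mathcal T_i'=(1-1/N)\mathcal T_i$ is a contraction of $\mathcal S$ with ratio at most $1-1/N$.

Choose $r$ with $(1-1/N)^{r-1}\le1/N$, and put
\[
x(\omega)=\mathcal T'_{\omega_0}\circ\dots\circ\mathcal T'_{\omega_{r-2}}(0).
\]
The point $\mathcal T'_{\omega_0}(x(\sigma\omega))$ is the image of $\mathcal T'_{\omega_{r-1}}(0)$ under the same composition, so it lies within $\alpha/N$ of $x(\omega)$. Therefore
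\begin{equation}\label{eq:shape}
\|x(\omega)-\mathcal T_{\omega_0}(x(\sigma\omega))\|_\infty\le2\alpha/N .
\end{equation}

Let $S(\omega)=\diag(e^{x_1(\omega)},\dots,e^{x_m(\omega)})$. The matrix $\lambda_{\omega_0}^{-1}S(\sigma\omega)E_{\omega_0}$ depends only on $\omega|r$. Choose $\Pi(\omega)$ so that right multiplication by it puts the columns of this matrix in order of increasing length, changing one sign if necessary to get determinant $1$. The logarithms of the ordered lengths form the vector $\mathcal T_{\omega_0}(x(\sigma\omega))$. By \eqref{eq:shape}, the non-zero entries of the monomial matrix
\[
\lambda_{\omega_0}^{-1}S(\sigma\omega)A(\omega)S(\omega)^{-1}
\]
have modulus in $[\Delta^{-2/N},\Delta^{2/N}]$. Multiplying $N$ such matrices, we find that those of $\lambda_{\omega|N}^{-1}S(\sigma^N\omega)A_N(\omega)S(\omega)^{-1}$ have modulus in $[\Delta^{-2},\Delta^2]$. The diagonal entries of each $S(\omega)$ lie in $[\Delta^{-1},\Delta]$, and the lemma follows.
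\end{proof}

\section{The middle shells and the model map}\label{sec:shell}

In this section $E_1,\dots,E_k$ are any monomial integer matrices with $\det E_i=\varepsilon_id_i$. Let $P_i$ be the map that Lemma~\ref{lem:semi} associates with $E_i$ and $\phi_i$. Put
\[
T_{-1}=\{|x|<e^{-1}\},\qquad T_1=\{|x|>e\}\cup\{\infty\},\qquad T=T_{-1}\cup T_1 .
\]

\begin{proposition}\label{prop:model}
There is a quasiregular map $g_0\colon\Sph^n\to\Sph^n$ such that:
\begin{itemize}
\item $g_0=P_i$ on the shell $h(X_i)$, for each $i$;
\item $g_0$ maps the complement of these shells into $T$, and $g_0(T_{-1})\subset T_{-\varepsilon}$;
\item $g_0$ agrees with a M\"obius map on each of $T_{-1}$ and $T_1$.
\end{itemize}
\end{proposition}

The proof is a variant of the slit construction of \cite{FM}, combined with a conformal trap as in \cite{IM}. It works in every dimension, including four, because the only topological input is the smooth disc theorem.

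\begin{theorem}[{see \cite[\S8.3]{Hi}}]\label{thm:disc}
Let $\mathcal N$ be a connected oriented smooth $n$-manifold without boundary, $n\ge2$. Any two orientation-preserving smooth embeddings of a finite disjoint union of closed $n$-balls into $\mathcal N$ differ by a compactly supported, orientation-preserving diffeomorphism of $\mathcal N$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
\emph{Step 1: making a map M\"obius on a ball.} Let $P$ be quasiregular on a domain $\mathcal N\subset\Sph^n$, let $B\subset\mathcal N$ be a closed round ball, and let $\mu$ be a M\"obius map. Suppose that, near $\mu(B)$, the map $P$ has a diffeomorphic inverse branch $\varsigma$ with values in $\mathcal N$. Theorem~\ref{thm:disc} gives a compactly supported diffeomorphism $\tau$ of $\mathcal N$ that equals $\varsigma\circ\mu$ on $B$. Then $P\circ\tau=\mu$ on $B$. Moreover $P\circ\tau$ has the same image as $P$, and agrees with $P$ near $\partial\mathcal N$. Two disjoint balls can be treated at once if the two inverse branches have disjoint images.

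\emph{Step 2: the two ends.} The ball $\{|x|<e^{\min I_1}\}$ equals $P_1^{-1}(T_{-\varepsilon})$ and contains $\overline{T_{-1}}$. Choose a small closed round ball in $T_{-\varepsilon}$ near which $P_1$ has a diffeomorphic inverse branch, and a M\"obius map of $\overline{T_{-1}}$ onto it. Modifying $P_1$ by Step~1 defines $g_0$ on $\{|x|<e^{\min I_1}\}$. Treat $P_k$ at the other end in the same way.

\emph{Step 3: the folds.} Let $(\alpha,\beta)$ be the gap between $I_i$ and $I_{i+1}$. Since the slopes alternate in sign,
\[
P_i^{-1}(T_{\varepsilon_i})=\{|x|>e^\alpha\}\cup\{\infty\},\qquad P_{i+1}^{-1}(T_{\varepsilon_i})=\{|x|<e^\beta\}.
\]
Choose a closed round ball $U\subset T_{\varepsilon_i}$ near which both maps have diffeomorphic inverse branches, and fix $\alpha<\alpha'<\beta'<\beta$. Let $\mu$ and $\mu'$ be M\"obius maps taking $\{|x|\ge e^{\alpha'}\}\cup\{\infty\}$ and $\{|x|\le e^{\beta'}\}$, respectively, onto $U$. Apply Step~1 in the two displayed domains. We obtain maps $\widetilde P_i$ and $\widetilde P_{i+1}$ that equal $\mu$ and $\mu'$ on these two closed balls.

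The complementary closed balls
\[
B=\{|x|\le e^{\alpha'}\},\qquad B'=\{|x|\ge e^{\beta'}\}\cup\{\infty\}
\]
are disjoint, and $\mu(B)=\mu'(B')=U^*$, where $U^*=\Sph^n\setminus\operatorname{int}U$. Consider the winding map that doubles the angle about $\R^{n-2}\cup\{\infty\}$. It is quasiregular of degree two, and a smooth covering away from this axis. Follow it by a M\"obius map that takes the axis into $\operatorname{int}U$. The result has two diffeomorphic inverse branches near $U^*$, with disjoint images. By Step~1, with $\mathcal N=\Sph^n$, there is a quasiregular map $\Phi$ of degree two with $\Phi=\mu$ on $B$ and $\Phi=\mu'$ on $B'$. This accounts for all preimages of $U^*$, so $\Phi$ maps the shell between $B$ and $B'$ into $U$.

Let $g_0$ be $\widetilde P_i$, $\Phi$ or $\widetilde P_{i+1}$ according as $\log|x|$ lies in $[\alpha,\alpha']$, $[\alpha',\beta']$ or $[\beta',\beta]$. Then $g_0$ maps $\{e^\alpha<|x|<e^\beta\}$ into $T_{\varepsilon_i}$. All the pieces agree on the finitely many round spheres along which they meet, so $g_0$ is quasiregular.
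\end{proof}

A \emph{model map} is a map of the form
\[
g(x)=g_0\big(O(\log|x|)\,x\big),
\]
where $O\colon\R\to SO(n)$ is smooth and equals the identity outside $I$. It is quasiregular, and it retains the last two properties in Proposition~\ref{prop:model}. In particular $g(T)\subset T$, and all iterates of $g$ are conformal on $T$. Also,
\begin{equation}\label{eq:escape}
g^p(h(y,t))\in T\qquad\text{if }t\notin\textstyle\bigcup_{|w|=p}I_w .
\end{equation}
Write $J_0=\{x:\log|x|\in\Cs\}$.

\begin{lemma}\label{lem:julia}
Let $g$ be a model map and $\varphi$ a homeomorphism of $\Sph^n$. If $f=\varphi\circ g\circ\varphi^{-1}$ is uqr, then $\J(f)=\varphi(J_0)$, and $f$ has pattern $(\varepsilon;d_1,\dots,d_k)$.
\end{lemma}

\begin{proof}
On each component of $T$ the iterates of $g$ are M\"obius maps omitting a fixed open set, so they form a normal family. By \eqref{eq:escape}, they are equicontinuous at every point outside $J_0$. They are not equicontinuous at any point of $J_0$. Indeed, $J_0$ is forward invariant and at positive distance from $T$, while a dense set of orbits ends in $T$. Equicontinuity is preserved by $\varphi$, so $\J(f)=\varphi(J_0)$.

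The open shell between the extreme spheres of $J_0$ misses $T$. So its preimage under $g$ consists of one shell in each $h(X_i)$, which is mapped with degree $d_i$. The sign is $\varepsilon$ because $g(T_{-1})\subset T_{-\varepsilon}$.
\end{proof}

For some patterns $g_0$ itself can be made uqr. A uqr power map of $\Sph^3$ whose degree is not a square already appears in \cite[Proposition~B.1]{FSV}.

\begin{proposition}\label{prop:round}
Suppose that \eqref{eq:main} holds and that $d_i=a_i^mb^{c_i}$ for integers $a_i,b\ge1$ and $c_i\ge0$. Then there is a uqr map $f$ with pattern $(\varepsilon;d_1,\dots,d_k)$ and $\J(f)=J_0$. Moreover $\dim_H\J(f)=m+s$.
\end{proposition}

\begin{proof}
Let $Cy=(y_2,\dots,y_m,by_1)$, so that $|\det C|=b$ and $C^m=b\,\Id$. Take
\[
E_i=a_i\diag(\pm1,1,\dots,1)\,C^{c_i},
\]
with the sign that gives $\det E_i=\varepsilon_id_i$. Up to the signs of its entries, any product $E_w=E_{w_{p-1}}\cdots E_{w_0}$ is a scalar multiple of some $C^j$ with $0\le j<m$. So the moduli of its non-zero entries differ by a factor of at most $b$, and their geometric mean is $\lambda_w$. Hence $(y,t)\mapsto(E_wy,\phi_w(t))$ has distortion at most $b$.

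As long as an orbit stays in the shells $h(X_i)$, the iterates of $g_0$ lift under $h$ to these affine maps. If the orbit leaves the shells, one more step takes it to $T$, where all iterates are conformal. So $f=g_0$ is uqr, and Lemma~\ref{lem:julia} applies. Finally, $J_0$ is bi-Lipschitz equivalent to $\Cs\times\Sph^m$, which has dimension $m+s$ \cite[Ch.~7]{Fa}.
\end{proof}

\begin{remark}\label{rem:lattice}
The pattern $(1;2,15)$ satisfies \eqref{eq:main} for $n=3$, but it cannot be obtained from similarities of one plane lattice. A lattice that admits an orientation-preserving similarity of determinant $2$ is similar to a lattice in $\mathbb Q(\sqrt{-1})$, $\mathbb Q(\sqrt{-2})$ or $\mathbb Q(\sqrt{-7})$. A similarity of determinant $\pm15$ would make $15$ a norm from that field. But $3$ is inert in the first and third fields, and $5$ in the second.
\end{remark}

\section{Corrugations}\label{sec:corr}

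Let $\mathcal P$ be the set of positive definite symmetric $n\times n$ matrices, with the operator norm. A \emph{metric} is a map $G$ from a subset of $\R^n$ to $\mathcal P$, and its pullback by a map $W$ is $W^*G=DW^{\mathsf T}(G\circ W)DW$. Inequalities between metrics are meant as quadratic forms, and a number stands for that multiple of the identity.

\begin{proposition}\label{prop:corr}
For each $a\ge1$ there are $\Lambda,b\ge1$ and $\delta\in(0,1)$, depending only on $a$ and $n$, with the following property. For every $1$-Lipschitz metric $G$ on $X$ with $a^{-1}\le G\le a$, there is a smooth diffeomorphism $W$ of $\R^n$ such that:
\begin{enumerate}
\item $W$ is the identity for $|t|\ge1/2$, and $|W(x)-x|\le1$ everywhere;
\item $\|DW\|\le b$ and $\|(DW)^{-1}\|\le b$, and $W^*G$ is $b$-Lipschitz on $X$;
\item $\Lambda^2/4\le W^*G\le4\Lambda^2$ for $|t|\le\delta$;
\item $W$ commutes with every $\gamma\in\Gamma^*$ for which $\gamma^*G=G$.
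\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda=2\sqrt a$. For $Q\in\mathcal P$, let $Q'$ be its upper left $m\times m$ block. By a \emph{move} we mean a family $(\Omega_Q)_{Q\in\mathcal P}$ of diffeomorphisms of $\R^n$, smooth jointly in $Q$ and the point, such that:
\begin{itemize}
\item $\Omega_Q$ commutes with the translations in $\Gamma^*$;
\item $\Omega_{\rho Q\rho}=\rho\circ\Omega_Q\circ\rho$ for every linear $\rho\in\Gamma^*$;
\item $\Omega_Q$ is the identity for large $|t|$, locally uniformly in $Q$.
\end{itemize}

\emph{Step 1: constant metrics.} We construct moves $\Omega^1,\dots,\Omega^n$ such that, on $\{t=0\}$,
\begin{equation}\label{eq:moves}
\big((\Omega^j_Q)^*Q\big)'=Q'+\Lambda^2e_je_j^{\mathsf T}\quad(1\le j\le m),\qquad(\Omega^n_Q)^*Q=Q'\oplus\Lambda^2 .
\end{equation}
Fix a smooth compactly supported $\chi\colon\R\to[0,1]$ with $\chi(0)=1$ and $|\chi'|\le1/2$.

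For $\ell>1$ there is a unique $c>0$ for which the graph of $c\cos\pi u$ over $[0,1]$ has length $\ell$, and $c$ depends smoothly on $\ell$. Let $u\mapsto(\vartheta(u),c\cos\pi\vartheta(u))$ parametrise the whole graph with constant speed $\ell$, where $\vartheta$ is increasing and $\vartheta(0)=0$. Then $\vartheta$ is odd and $\vartheta(u+1)=\vartheta(u)+1$. Let $\kappa_\ell$ be the first of the plane diffeomorphisms
\[
(u,t)\mapsto\big(u+\chi(t)(\vartheta(u)-u),\,t\big),\qquad(u,t)\mapsto\big(u,\,t+c\,\chi(t/c)\cos\pi u\big)
\]
followed by the second. It commutes with $u\mapsto-u$ and $u\mapsto u+2$, it is the identity for large $|t|$, and $|\partial_u\kappa_\ell(u,0)|=\ell$.

Fix $j\le m$, and let $\kappa_\ell$ act on $\R^n$ through the coordinates $(y_j,t)$. Let $\mathcal V$ be the span of the $e_i$ with $i\le m$ and $i\ne j$. Given $Q$, let $\xi$ be the vector in $e_j+\mathcal V$ that is $Q$-orthogonal to $\mathcal V$. Let $\eta$ be the vector with positive last coordinate that is $Q$-orthogonal to $\{t=0\}$ and has $|\eta|_Q=|\xi|_Q$. Let $C_Q$ be the linear map that fixes $\mathcal V$ pointwise and sends $e_j$ to $\xi$ and $e_n$ to $\eta$. Define
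\[
\Omega^j_Q=C_Q\circ\kappa_\ell\circ C_Q^{-1},\qquad\ell=\big(1+\Lambda^2/|\xi|_Q^2\big)^{1/2}.
\]
The map $C_Q$ preserves $\{t=0\}$ and the coordinate $y_j$ on it, so $\Omega_Q^j$ commutes with the translations in $\Gamma^*$. Replacing $Q$ by $\rho Q\rho$ replaces $C_Q$ by $\rho C_Q\rho$ and leaves $\ell$ unchanged. Since $\kappa_\ell$ commutes with $\rho$, it follows that $\Omega^j$ is a move.

At a point of $\{t=0\}$, the derivative of $\Omega_Q^j$ fixes $\mathcal V$ pointwise. It sends $\xi$ to a vector of $Q$-length $\ell|\xi|_Q$ that is $Q$-orthogonal to $\mathcal V$. So, for $v=v_j\xi+v_0$ with $v_0\in\mathcal V$,
\[
|D\Omega^j_Q\,v|_Q^2=\ell^2v_j^2|\xi|_Q^2+|v_0|_Q^2=|v|_Q^2+\Lambda^2v_j^2 .
\]
This is the first part of \eqref{eq:moves}.

For the second part, let $(v,c)\in\R^m\times(0,\infty)$ be the vector of $Q$-length $\Lambda$ that is $Q$-orthogonal to $\{t=0\}$. Let $\zeta_c$ be the flow of the vector field $t\chi(t)\partial_t$ at time $\log c$, and put
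\[
\Omega^n_Q(y,t)=\big(y+t\chi(t)v,\ \zeta_c(t)\big).
\]
This is a move. It fixes $\{t=0\}$ pointwise, and its $t$-derivative there is $(v,c)$.

\emph{Step 2: variable metrics.} Call a family of smooth metrics on $\R^n$ \emph{bounded} if its values lie in a compact subset of $\mathcal P$ and its derivatives of each order are uniformly bounded. Let $G$ range over a bounded family, let $\Omega$ be a move, and for a positive integer $q$ put
\[
W(x)=q^{-1}\Omega_{G(x)}(qx).
\]
The function $\Omega_Q(x)-x$ is periodic in $y$ and vanishes for large $|t|$. Hence, for $Q$ in a compact set, it is bounded together with each of its derivatives in $(Q,x)$, and so is $(D\Omega_Q)^{-1}$. Uniformly in $x$ and $G$, therefore,
\[
W(x)=x+O(1/q),\qquad DW(x)=D\Omega_Q(qx)\big|_{Q=G(x)}+O(1/q),
\]
and
\begin{equation}\label{eq:unfreeze}
(W^*G)(x)=(\Omega_Q^*Q)(qx)\big|_{Q=G(x)}+O(1/q).
\end{equation}
For large $q$, the map $W$ is the identity for $|t|\ge1/2$. It is also a proper local diffeomorphism of $\R^n$, hence a diffeomorphism. Fix one such $q$ for the whole family, so large that $|W(x)-x|$ and the error in \eqref{eq:unfreeze} are at most $1/n$. Then $(DW)^{-1}$ and the derivatives of $W$ of each order are uniformly bounded. So the metrics $W^*G$ again form a bounded family.

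Suppose that $\gamma(x)=\rho x+2z$ belongs to $\Gamma^*$ and preserves $G$, so that $G(\gamma x)=\rho G(x)\rho$. Since $q$ is an integer,
\[
W(\gamma x)=q^{-1}\Omega_{\rho G(x)\rho}(\rho qx+2qz)=\rho W(x)+2z .
\]
Thus $\gamma$ commutes with $W$ and preserves $W^*G$.

\emph{Step 3: composition.} Let $G$ be as in the statement. Extend it to $\R^n$, independently of $t$ on each side of $X$. Let $\overline G$ be its convolution with a fixed radial mollifier supported in the ball of radius $1/(2a)$. The metrics $\overline G$ so obtained form a bounded family that depends only on $a$ and $n$. Each element of $\Gamma^*$ that preserves $G$ preserves $\overline G$. Also $a^{-1}\le\overline G\le a$ and $\|\overline G-G\|\le1/(2a)$, so $\overline G/2\le G\le2\overline G$.

Apply Step~2 with the moves $\Omega^1,\dots,\Omega^n$ in turn, each time to the family produced by the previous application. Let $W=W_1\circ\dots\circ W_n$ be the composition of the resulting maps. By \eqref{eq:moves} and \eqref{eq:unfreeze},
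\[
\big\|W^*\overline G-(\overline G{}'\oplus0)-\Lambda^2\big\|\le1\qquad\text{on }\{t=0\}.
\]
As $\Lambda^2=4a$, this gives $\frac34\Lambda^2\le W^*\overline G\le\frac32\Lambda^2$ there. The metrics $W^*\overline G$ form a bounded family. So there is a uniform $\delta$ with $\Lambda^2/2\le W^*\overline G\le2\Lambda^2$ for $|t|\le\delta$, and (3) follows. Properties (1) and (4) come from Step~2. Property (2) follows from the uniform bounds on $DW$, $(DW)^{-1}$ and $D^2W$, since $G$ is bounded by $a$ and $1$-Lipschitz.
\end{proof}

\section{The conjugacy and uniform quasiregularity}\label{sec:uqr}

Put $K_0=2\Delta^4$ and $a=4K_0^2$, and take $\Lambda$, $b$ and $\delta$ from Proposition~\ref{prop:corr}. Only now choose $N\ge2$, so large that
\begin{equation}\label{eq:N}
\theta^N<\min\Big\{\delta,\ \frac1{2\Lambda},\ \frac1{2K_0^3b}\Big\}.
\end{equation}
Note that $\lambda_v^{-1}\le\theta^N$ whenever $|v|=N$.

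Let $E_i$, $r$, $\Pi$ and $A_p$ be as in Lemma~\ref{lem:matrices}, and construct $g_0$ from these $E_i$. The intervals $I_{\omega|r}$ are finitely many disjoint closed subintervals of $(-1,1)$, and $SO(n)$ is connected. So we can choose a model map $g$ with $O(t)=O_{\Pi(\omega)}$ for $t\in I_{\omega|r}$. By (Z3), $g(h(y,t))=h(A(\omega)y,\phi_{\omega_0}(t))$ for these $t$.

A word $w$, and its slab $X_w$, have \emph{generation} $l$ if $|w|=r+lN$. For such a word, and any $\omega$ beginning with it, the map
\[
F_w(y,t)=\big(A_{lN}(\omega)y,\ \phi_{\omega|lN}(t)\big)
\]
depends only on $w$, and
\begin{equation}\label{eq:lift}
g^{lN}\circ h=h\circ F_w\qquad\text{on }X_w .
\end{equation}

We rescale $F_w$ so that it takes $X_w$ onto $X$. Let $Y_w$ be the diagonal matrix whose entries are the lengths of the columns of $\lambda_{\omega|lN}^{-1}A_{lN}(\omega)$. Then $\det Y_w=1$, and the diagonal entries of $\lambda_wY_w$ are at least $1$. Round them up to integers, obtaining a diagonal matrix $B_w$ with $\lambda_wY_w\le B_w\le2\lambda_wY_w$. Put $L_w(y,t)=(B_wy,\phi_w(t))$. For $|v|=N$ we have:
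\begin{enumerate}
\item[(L1)] $L_w(X_w)=X$, $L_w(X_{wv})=X_v$ and $L_w\Gamma^*L_w^{-1}\subset\Gamma^*$;
\item[(L2)] $F_w\circ L_w^{-1}$ has distortion at most $2$;
\item[(L3)] the derivative of $L_w\circ L_{wv}^{-1}$ is diagonal, with diagonal entries of modulus between $1/(K_0\lambda_v)$ and $K_0/\lambda_v$.
\end{enumerate}
The first two are immediate. The third holds because the diagonal entries of $Y_{wv}Y_w^{-1}$ lie in $[\Delta^{-4},\Delta^4]$, by Lemma~\ref{lem:matrices} applied to $\sigma^{lN}\omega$.

\begin{lemma}\label{lem:conj}
There are smooth diffeomorphisms $H_l$ of $\R^n$, $l\ge0$, commuting with $\Gamma^*$, such that $H_0$ is the identity and the following hold.
\begin{enumerate}
\item For $w$ of generation $l$, the metric $G_w=(\lambda_w/\Lambda^l)^2(H_l\circ L_w^{-1})^*\Id$ is $1$-Lipschitz on $X$ and satisfies $a^{-1}\le G_w\le a$ there.
\item $H_{l+1}=H_l\circ\Psi_l$, where $\Psi_l$ preserves each slab of generation $l$ and is the identity outside these slabs.
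\item For $w$ of generation $l$, the distortion of $H_{l+1}\circ L_w^{-1}$ on $X$ is bounded independently of $l$ and $w$.
\item There is a homeomorphism $H$ such that $H_l\to H$ and $H_l^{-1}\to H^{-1}$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $I_v$ with $|v|=N$ have total length $2\theta^N<2\delta$. So there is a diffeomorphism $\beta$ of $\R$, compactly supported in $(-1,1)$, that is a translation on each of them and moves them all into $(-\delta,\delta)$. Put $V(y,t)=(y,\beta(t))$.

In generation $0$ we have $Y_w=\Id$, so $G_w$ is constant and lies between $1/4$ and $1$. Suppose that $H_l$ has been constructed and satisfies (1). For $w$ of generation $l$, let $W_w$ be the map that Proposition~\ref{prop:corr} gives for $G_w$. Define
\[
\Psi_l=L_w^{-1}\circ W_w\circ V\circ L_w\qquad\text{on }X_w,
\]
extend $\Psi_l$ by the identity, and put $H_{l+1}=H_l\circ\Psi_l$. Since $H_l$ commutes with the group of isometries $\Gamma^*$, the metric $G_w$ is invariant under $L_w\Gamma^*L_w^{-1}$. By (L1), both $W_w$ and $V$ commute with this group. So $\Psi_l$ and $H_{l+1}$ commute with $\Gamma^*$. On $X$ we have
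\begin{equation}\label{eq:step}
H_{l+1}\circ L_w^{-1}=(H_l\circ L_w^{-1})\circ W_w\circ V,
\end{equation}
which gives (3).

Now let $|v|=N$. On $X$, the map $\iota=V\circ L_w\circ L_{wv}^{-1}$ is affine, has the derivative described in (L3), and takes values in $\{|t|<\delta\}$. By \eqref{eq:step},
\[
G_{wv}=(\lambda_v/\Lambda)^2\,\iota^*(W_w^*G_w).
\]
Proposition~\ref{prop:corr}(3) gives $1/(4K_0^2)\le G_{wv}\le4K_0^2$. By Proposition~\ref{prop:corr}(2), the Lipschitz constant of $G_{wv}$ is at most
\[
(\lambda_v/\Lambda)^2(K_0/\lambda_v)^3\,b\le K_0^3b\,\theta^N<1 .
\]
This proves (1) in generation $l+1$.

It remains to prove (4). The map $W_w\circ V$ preserves $X$ and moves points by at most $3$. By (L3) and \eqref{eq:N}, $\|DL_w^{-1}\|\le(K_0\theta^N)^l\le2^{-l}$. By (1), the map $H_l\circ L_w^{-1}$ is Lipschitz on $X$ with constant $\sqrt a\,\Lambda^l/\lambda_w\le\sqrt a\,2^{-l}$. Hence
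\[
\sup|H_{l+1}^{-1}-H_l^{-1}|=\sup_x|\Psi_l(x)-x|\le3\cdot2^{-l},\qquad\sup|H_{l+1}-H_l|\le3\sqrt a\,2^{-l}.
\]
Both sequences converge uniformly, so their limits are continuous and mutually inverse.
\end{proof}

The maps $H_l$ and $H$ descend to $\Sph^n$, and $\widehat H_l^{\pm1}\to\widehat H^{\pm1}$ uniformly. Each $\widehat H_l$ is quasiconformal, although $\widehat H$ need not be. Define
\[
f=\widehat H\circ g\circ\widehat H^{-1}.
\]

\begin{proposition}\label{prop:uqr}
The map $f$ is uqr. Its Julia set is $\widehat H(J_0)$, and its pattern is $(\varepsilon;d_1,\dots,d_k)$.
\end{proposition}

\begin{proof}
We first show that the quasiregular maps $u_l=g^{lN}\circ\widehat H_l^{-1}$ have distortion bounded independently of $l$. They satisfy $u_l\circ h\circ H_l=g^{lN}\circ h$. We estimate the distortion at $h(H_l(x))$, for almost every $x\in\R^n$.

If $x$ lies in no slab of generation $0$, then $H_l$ is the identity near $x$. By \eqref{eq:escape}, the orbit of $h(x)$ reaches $T$ within $r$ steps, and the bound follows.

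Otherwise, let $j\le l$ be maximal such that $x$ lies in a slab $X_w$ of generation $j$. We may assume that $x$ is interior to it. By \eqref{eq:lift}, near $F_w(x)$ we have
\[
u_l\circ h\circ(H_l\circ F_w^{-1})=g^{(l-j)N}\circ h .
\]
So it suffices to bound the distortion of $H_l\circ F_w^{-1}$ at $F_w(x)$, and that of $g^{(l-j)N}$ at $h(F_w(x))$.
\begin{itemize}
\item If $j=l$, the first bound follows from (L2) and Lemma~\ref{lem:conj}(1), and the second is trivial.
\item If $j<l$, then $x$ lies in no slab of generation $j+1$. So $H_l=H_{j+1}$ near $x$, and the first bound follows from (L2) and Lemma~\ref{lem:conj}(3). The height of $F_w(x)$ lies in no $I_v$ with $|v|=r+N$. Hence the orbit of $h(F_w(x))$ reaches $T$ within $r+N$ steps, which gives the second bound.
\end{itemize}

Now fix $p\ge1$, and write $p=qN+p'$ with $0\le p'<N$. For $l\ge q$, the quasiregular map
\[
f_{p,l}=\widehat H_{l-q}\circ g^p\circ\widehat H_l^{-1}
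\]
satisfies $u_{l-q}\circ f_{p,l}=g^{p'}\circ u_l$. So $K(f_{p,l})\le K$ for a constant $K$ independent of $p$ and $l$. As $l\to\infty$, these maps converge uniformly to the non-constant map $f^p$. Hence $f^p$ is $K$-quasiregular on all of $\Sph^n$. The remaining assertions follow from Lemma~\ref{lem:julia}.
\end{proof}

\section{A Gr\"otzsch inequality for uqr maps}\label{sec:nec}

In this section $f$ is any uqr map of $\Sph^n$ whose Julia set is a Cantor set of spheres. A \emph{sphere} will mean a component of $\J(f)$. We use three facts from topology, none of which requires tameness.
\begin{enumerate}
\item[(T1)] By the Jordan--Brouwer theorem and Alexander duality, each sphere is the common boundary of its two complementary components, its \emph{sides}. More generally, the complementary components of a finite family of spheres, its \emph{regions}, are the vertices of a tree whose edges are the spheres of the family. The boundary of a region is the union of the incident edges.
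\item[(T2)] A compact set $S\subset\R^n$ separates a point $x\notin S$ from $\infty$ exactly when $z\mapsto(z-x)/|z-x|$ is not null-homotopic on $S$ \cite[Ch.~VI]{HW}. So if a sphere separates two points, then so do all spheres with nearby parameters in the Cantor set.
\item[(T3)] An open surjection of compact metric spaces maps each component of the preimage of a continuum onto that continuum \cite[Ch.~VIII]{Wh}. So $f$ maps spheres onto spheres, and the preimage of a sphere is a finite union of spheres.
\end{enumerate}
Since $f$ is open and closed, it also maps each component of the preimage of a domain properly onto that domain, and boundary onto boundary.

\begin{proposition}\label{prop:structure}
There are two points that are separated by every sphere. In the resulting linear order there are a first sphere $S_0$ and a last sphere $S_\infty$. Let $R$ be the region between them, and let $U_0$ and $U_\infty$ be the other two regions. Then:
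\begin{enumerate}
\item $U_0$ and $U_\infty$ are Fatou components, and each is mapped onto $U_0$ or $U_\infty$;
\item each component of $f^{-p}(R)$ is the region between two spheres, of which $f^p$ maps one onto $S_0$ and the other onto $S_\infty$;
\item $f^{-1}(R)$ has $k\ge2$ components $R_1,\dots,R_k\subset R$, with disjoint closures, and in their natural order $S_0\subset\partial R_1$ and $S_\infty\subset\partial R_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: for each sphere $S$, the number of spheres in $f^{-p}(S)$ tends to infinity.} We use Miniowitz's version of Montel's theorem \cite{Mi}: a family of $K$-quasiregular maps is normal if each member omits $q(n,K)$ points whose mutual distances are uniformly bounded below. Let $\mathcal O$ be an open set meeting $\J(f)$. The diameters of the spheres are bounded below, so if each $f^p(\mathcal O)$ missed some sphere, the iterates would be normal on $\mathcal O$. Hence some $f^p(\mathcal O)$ meets every sphere. By (T3), the same holds for all larger $p$. Now apply this to any finite number of open sets, no two of which meet the same sphere.

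\emph{Step 2: the trees in \textup{(T1)} are paths.} The Julia set has empty interior. By (T2) and compactness, there is a finite set $Z\subset\F(f)$ that meets both sides of every sphere. So every tree in (T1) has at most $\#Z$ leaves. In such a tree, the valences that are at least $3$ have sum at most $3\#Z$.

Suppose that some finite family has a region $V$ of valence at least $3$, and let $S\subset\partial V$ be a sphere. Pull the family back by $f^p$. Each component of $f^{-p}(V)$ is a region of valence at least $3$, because its boundary is mapped onto $\partial V$. As $f^p$ is open, each sphere in $f^{-p}(S)$ borders one of these components. So $f^{-p}(S)$ contains at most $3\#Z$ spheres, contrary to Step~1.

\emph{Step 3: the order.} Each sphere splits $Z$ into two parts. Take a finite family of spheres that realises all the splittings that occur. Its tree is a path, and the two end regions contain points $z_0,z_\infty\in Z$. Every sphere separates these points. Write $S<S'$ if $S$ lies in the side of $S'$ containing $z_0$. This is a linear order. For fixed $S'$, the conditions $S<S'$ and $S>S'$ define open sets of parameters. By compactness, there are a first and a last sphere.

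\emph{Step 4: the rings.} Among all sides of spheres, exactly $U_0$ and $U_\infty$ miss $\J(f)$. Each of them is a region for the preimage of the image of its boundary. So it is mapped onto a side that misses $\J(f)$, which proves (1). Statement (2) holds because a region has at most two boundary spheres, and boundaries are mapped onto boundaries.

By (1), the family $f^{-1}(S_0\cup S_\infty)$ contains $S_0$ and $S_\infty$, and its end regions are $U_0$ and $U_\infty$. By openness, exactly one of any two adjacent regions is mapped onto $R$. This gives (3), apart from $k\ge2$. If $k=1$, then $S_0\cup S_\infty$ is its own preimage, contrary to Step~1.
\end{proof}

So $f$ has a pattern $(\varepsilon;d_1,\dots,d_k)$, and we define $\lambda_w$ and $\theta$ from it as in Section~\ref{sec:1d}. For a rational map, $\theta<1$ follows from Gr\"otzsch's inequality for the annuli $R_i\subset R$. For a uqr map, that argument loses a factor depending on the dilatation. We avoid the loss, and obtain a strict inequality, by using the gaps of all generations at once.

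Conjugate by a M\"obius map so that $0\in U_0$ and $\infty\in U_\infty$. Below, $C$ denotes constants that do not depend on the words involved. Put $M=R\setminus\bigcup_i\overline{R_i}$. Then $f(M)\subset U_0\cup U_\infty$, so the sets $f^{-p}(M)$, $p\ge0$, are pairwise disjoint. Fix a smooth function $u\colon\Sph^n\to\R$ that equals $i$ near $\overline{R_i}$ for each $i$, equals $1$ on $U_0$, and equals $k$ on $U_\infty$. Its gradient vanishes outside $M$.

Starting from $R_\emptyset=R$, let $R_{wi}$ be a component of $R_w\cap f^{-|w|}(R_i)$. For $|w|=p$, the sets $R_w$ are distinct components of $f^{-p}(R)$, and $f^p\colon R_w\to R$ has degree at most $\lambda_w^m$. By Proposition~\ref{prop:structure}(2), $u\circ f^p$ equals $1$ near one boundary sphere of $R_w$ and $k$ near the other. Let $u_w$ be its restriction to $R_w$, extended by these two constants. Then $u_w$ is a continuous function in $W^{1,n}_{\rm loc}(\R^n)$, and $u_w=i$ on $\overline{R_{wi}}$. Its gradient vanishes outside $R_w\cap f^{-p}(M)$, and these sets are disjoint for distinct words. With $K=\sup_pK(f^p)$, a change of variables gives
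\begin{equation}\label{eq:energy}
\int|\nabla u_w|^n\le K\int_{R_w}\big(|\nabla u|^n\circ f^p\big)J_{f^p}\le C\lambda_w^m .
\end{equation}

Let $v$ be a finite linear combination of the $u_w$, and put $\mathcal E(v,\xi)=\int_0^\infty|\nabla v(t\xi)|^n\,dt$ for $\xi\in\Sph^m$. The function $v$ is absolutely continuous on almost every ray from $0$, and $\overline R$ is a compact subset of $\R^n\setminus\{0\}$. So H\"older's inequality and polar coordinates give, for almost every $\xi$ and all $t,t'>0$,
\begin{equation}\label{eq:rays}
|v(t\xi)-v(t'\xi)|^n\le|t-t'|^m\,\mathcal E(v,\xi),\qquad\int_{\Sph^m}\mathcal E(v,\xi)\,d\xi\le C\int|\nabla v|^n .
\end{equation}

\begin{proposition}\label{prop:nec}
The pattern of $f$ satisfies \eqref{eq:main}.
\end{proposition}

\begin{proof}
Fix $p$, and put
\[
\Theta=\sum_{|w|\le p}\lambda_w^{-1}=1+\theta+\dots+\theta^p,\qquad v=\sum_{|w|\le p}\pm\lambda_w^{-1}u_w .
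\]
Choose the signs so that each term of $v$ is larger on $U_\infty$ than on $U_0$. The values of $v$ on these two sets then differ by $(k-1)\Theta$. The gradients of the terms live on disjoint sets, so \eqref{eq:rays} and \eqref{eq:energy} give
\[
\Theta^n\le C\int|\nabla v|^n\le C\sum_{|w|\le p}\lambda_w^{m-n}=C\,\Theta .
\]
Thus $\Theta$ is bounded independently of $p$, and so $\theta<1$.
\end{proof}

\section{Dimension}\label{sec:dim}

Recall that $s\in(0,1)$ is defined by $\sum_i\lambda_i^{-s}=1$.

\begin{proposition}\label{prop:lower}
Every map $f$ as in Section~\ref{sec:nec} satisfies $\dim_H\J(f)\ge m+s$.
\end{proposition}

\begin{proof}
For $\xi\in\Sph^m$, let $t_w(\xi)$ be the least $t>0$ with $t\xi\in\overline{R_w}$. Then $t_w(\xi)\xi\in\partial R_w\subset\J(f)$. For $\omega\in\Sigma_k$, the numbers $t_{\omega|p}(\xi)$ increase to a limit $t_\omega(\xi)$, which is a Borel function of $(\omega,\xi)$. The point $t_\omega(\xi)\xi$ lies in $\J(f)$ and in every $\overline{R_{\omega|p}}$.

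Let $\omega\ne\omega'$ have longest common initial word $w$. Then $u_w$ takes different integer values at $t_\omega(\xi)\xi$ and $t_{\omega'}(\xi)\xi$. Fix $0<s'<s$. By \eqref{eq:rays}, H\"older's inequality and \eqref{eq:energy},
\[
\int_{\Sph^m}|t_\omega(\xi)-t_{\omega'}(\xi)|^{-s'}d\xi\le\int_{\Sph^m}\mathcal E(u_w,\xi)^{s'/m}\,d\xi\le C\lambda_w^{s'} .
\]
Let $\nu$ be the Bernoulli measure on $\Sigma_k$ with weights $\lambda_i^{-s}$. It has no atoms, and $2s-s'>s$. Hence
\[
\int_{\Sph^m}\iint\frac{d\nu(\omega)\,d\nu(\omega')}{|t_\omega(\xi)-t_{\omega'}(\xi)|^{s'}}\,d\xi
\le C\sum_w\lambda_w^{s'-2s}=C\sum_{p\ge0}\Big(\sum_i\lambda_i^{s'-2s}\Big)^p<\infty .
\]
So almost every ray meets $\J(f)$ in a set that carries a probability measure of finite $s'$-energy. Such a set has positive $s'$-dimensional Hausdorff measure \cite[Ch.~8]{Mat}.

The map $x\mapsto x/|x|$ is Lipschitz on $\J(f)$. By Eilenberg's inequality \cite[Theorem~7.7]{Mat}, the integral of the $s'$-dimensional measures of its fibres is at most a constant times the $(m+s')$-dimensional measure of $\J(f)$. The latter is therefore positive. Now let $s'\to s$.
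\end{proof}

\begin{proposition}\label{prop:upper}
Let $s'>s$. If $N$ is large enough, the map $f$ of Proposition~\ref{prop:uqr} satisfies $\dim_H\J(f)\le m+s'$.
\end{proposition}

\begin{proof}
For $w$ of generation $l$, Lemma~\ref{lem:conj}(2) gives $H(X_w)\subset H_l(X_w)$. So, by periodicity, $\J(f)$ is covered by the sets $h(H_l([0,2]^m\times I_w))$. The box $L_w([0,2]^m\times I_w)$ consists of $\det B_w\le2^m\lambda_w^m$ cubes of side $2$. The map $h$ is Lipschitz on $X$. So, by Lemma~\ref{lem:conj}(1), the image of each cube under $h\circ H_l\circ L_w^{-1}$ has diameter at most $C\Lambda^l/\lambda_w\le C2^{-l}$. The sum of the $(m+s')$-th powers of all these diameters is at most
\[
C\,\Lambda^{l(m+s')}\Big(\sum_i\lambda_i^{-s'}\Big)^{r+lN}.
\]
Here $\sum_i\lambda_i^{-s'}<1$, and $\Lambda$ does not depend on $N$. So for large $N$ this bound tends to $0$ as $l\to\infty$.
\end{proof}

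To raise the dimension we use the method of Gehring and V\"ais\"al\"a \cite{GV}; compare \cite{Bi} and \cite{NR}.

\begin{lemma}\label{lem:raise}
Let $Y\subset\R^n$ be a compact set containing a non-degenerate continuum $S$, and let $\dim_HY\le D<n$. Then $\dim_H\varphi(Y)=D$ for some quasiconformal map $\varphi$ of $\Sph^n$ fixing $\infty$.
\end{lemma}

\begin{proof}
Fix a closed ball $B$ centred on $S$, of radius less than half the diameter of $S$. Since $D<n$, for large $q$ the interior of $B$ contains $q$ disjoint copies of $B$ scaled by $q^{-1/D}$. Iterating the corresponding homotheties gives nested \emph{model balls}, and a self-similar Cantor set $Y^*$ of dimension $D$.

We build a second system of nested balls, again starting from $B$. Given a ball with centre $x\in S$ and radius $\varrho$, choose points of $S$ at distances $j\varrho/(q+1)$ from $x$, for $1\le j\le q$. Its children are the closed balls of radius $\varrho/(3q+3)$ about these points. This system defines a Cantor set $Y'\subset S$.

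By Theorem~\ref{thm:disc}, each ball has a diffeomorphism onto the corresponding model ball that is a homothety near the boundary and takes each child to its model by a homothety. Here translations count as homotheties. These diffeomorphisms can be chosen with uniformly bounded dilatation. Indeed, after rescaling, the configurations of children range over a compact set, and nearby configurations differ by a diffeomorphism that is $C^1$-close to the identity and translates each child.

Insert these maps one generation at a time, using the identity outside $B$. The resulting maps are uniformly quasiconformal, and they converge to a quasiconformal map $\varphi$ with $\varphi(Y')=Y^*$. Off $Y'$ the map $\varphi$ is locally bi-Lipschitz. So $\dim_H\varphi(Y)=\max\{D,\dim_H(Y\setminus Y')\}=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:main} is sufficient by Proposition~\ref{prop:uqr} and necessary by Proposition~\ref{prop:nec}. The lower bound on the dimension is Proposition~\ref{prop:lower}. Let $D\in(m+s,n)$. Proposition~\ref{prop:upper} gives a map $f$ with the required pattern and $\dim_H\J(f)\le D$. Apply Lemma~\ref{lem:raise} to $Y=\J(f)$. Then $\varphi\circ f\circ\varphi^{-1}$ is uqr, has the same pattern, and has a Julia set of dimension $D$.
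\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Clearly (2) implies (1). If (1) holds, then H\"older's inequality and \eqref{eq:main} give
\[
k^n=\Big(\sum_id_i^{1/n}d_i^{-1/n}\Big)^n\le\Big(\sum_id_i\Big)\Big(\sum_id_i^{-1/m}\Big)^m<d,
\]
which is (3). Finally, suppose that $d>k^n$. Put $d_1=\dots=d_{k-1}=k^m$ and $d_k=d-(k-1)k^m$. Then $d_k>k^m$, so \eqref{eq:main} holds. Proposition~\ref{prop:round}, with $b=d_k$, gives (2).
\end{proof}

\end{document}
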